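\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}

\title{Classification of Ergodic Gibbs Measures on Infinite\\ Positive-Definite Matrices and P\'olya Functions for All $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

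\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$ we determine all functions $\Phi$ such that $\Phi(z_1)\cdots\Phi(z_N)$ is, for all~$N$, the Heckman--Opdam transform of a positive measure. They are the convergent products of a Gaussian factor and Mellin transforms of beta distributions. The case $\beta=2$ is the theorem of Schoenberg, Pickrell and Olshanski--Vershik. We deduce the classification of the ergodic Gibbs measures of the Heckman--Opdam branching rule, for every parameter sequence that does not tend to infinity in modulus. We also find all conjugation-invariant measures on infinite real, complex or quaternion positive-definite matrices with independent Cholesky pivots, among them the inverse Wishart measures, and compute the scalar part of their ergodic components.

\medskip\noindent
\emph{Key words:} infinite random matrices; ergodic measures; Heckman--Opdam functions; P\'olya frequency functions; inverse Wishart measures

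\noindent
\emph{Mathematics Subject Classification:} 60B15; 60B20; 33C67; 60J50
\end{abstract}

\section{Introduction}

\subsection{Informal introduction and historical overview}

The \emph{pivots} of a positive-definite matrix $X$ are the ratios $p_k=\det X_k/\det X_{k-1}$ of its leading principal minors. For a Wishart or inverse Wishart matrix they are independent. In the language of harmonic analysis, the spherical transform of such a matrix has the form
\begin{equation}\label{product}
\Phi(z_1)\Phi(z_2)\cdots\Phi(z_N).
\end{equation}
Truncations of Haar matrices and Brownian motion on $GL_N$ have transforms of the same shape. Spherical transforms multiply when the matrices do, so this property underlies the exactly solvable models of products of random matrices \cite{Ahn,KK}. It also explains why the inverse Wishart measures are consistent under taking corners, which is the fact from which Assiotis~\cite{A} starts in determining their ergodic decomposition.

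In this paper we find all functions $\Phi$ for which \eqref{product} is the transform of a positive measure in every dimension. We do so for real, complex and quaternion matrices, and for every value of the Dyson parameter $\beta>0$. The spherical functions are then the Heckman--Opdam hypergeometric functions of type $A$. The answer yields the boundary of the associated branching graph.

For $\beta=2$ a determinantal formula identifies this multiplicative question with its additive counterpart, the classification of ergodic unitarily invariant measures on infinite Hermitian matrices. That classification is due to Pickrell \cite{Pi} and Olshanski and Vershik \cite{OV}, and it is equivalent to Schoenberg's theorem on P\'olya frequency functions \cite{Sch}. The resulting matrix models are the P\'olya ensembles of \cite{FKK,KK}. For $\beta\neq2$ the two questions are different. The additive one was settled by Assiotis and Najnudel \cite{AN}, see also \cite{BR}. We have not found a solution of the multiplicative one in the literature, even for real matrices.

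The obstacle is the following. The ergodic method, as used in \cite{AN,Cu,OO2,OV}, needs the asymptotics of a special function in a growing number of variables. These come from exact formulas, which hold when the function is normalised at its principal specialization. Our normalisation point is a different one, and no such formulas are known there. The same difficulty arises in Kerov's conjecture on Macdonald-positive specializations, proved by Matveev \cite{Mat}; see \cite{Go} for the corresponding law of large numbers. Heckman--Opdam functions are scaling limits of Macdonald polynomials~\cite{BG}, but Matveev's theorem only supplies examples in the limit, because a continuous solution is not known in advance to be a limit of discrete ones. Our problem is also two-sided, and the involution exchanging rows and columns is no longer available.

Our proof has three steps. First we divide out the singularities of $\Phi$ one by one, a strategy that goes back to \cite{ASW} and is also followed in \cite{Mat}. Next we show that if $\Phi$ is entire, then $\Phi(z+1)/\Phi(z)$ is an exponential. This uses only the positivity of the expected trace. It leaves a periodic factor undetermined, and no integer moment of the matrix can detect that factor. In the last step we exclude it, by sending a large cluster of eigenvalues to infinity in a way that removes a fixed fraction of the Gaussian variance.

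\subsection{Gibbs measures and Heckman--Opdam functions}\label{sec-setting}

Fix $\theta=\beta/2>0$. Let $W^N=\{x\in\R^N\colon x_1\ge\dots\ge x_N\}$ and $\tr x=\sum_i x_i$. We think of $x$ as the logarithm of the spectrum of a positive-definite matrix. For $y\in W^N$ and $x\in W^{N+1}$ write $y\prec x$ if $x_1\ge y_1\ge x_2\ge\dots\ge y_N\ge x_{N+1}$.

Given $x\in W^{N+1}$, let $\Lambda(x,\dd y)$ be the law of the point $y\prec x$ for which $e^{y_1},\dots,e^{y_N}$ are the roots of
\begin{equation}\label{DApoly}
t\mapsto\sum_{j=1}^{N+1}\mathsf w_j\prod_{k\ne j}(t-e^{x_k}),
\end{equation}
where $\mathsf w$ has the Dirichlet distribution with all parameters equal to $\theta$. This is the Dixon--Anderson kernel. Put
\[
K(x,\dd y)=e^{\frac\theta2(N\tr x-(N+1)\tr y)}\Lambda(x,\dd y).
\]
An \emph{array} is a finite or infinite sequence $x^{(1)}\prec x^{(2)}\prec\cdots$ with $x^{(k)}\in W^k$. Its \emph{increments} are $d_1=x^{(1)}$ and $d_k=\tr x^{(k)}-\tr x^{(k-1)}$. For $x=x^{(N)}\in W^N$ and $z\in\mathbb C^N$ the Heckman--Opdam function is
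\begin{equation}\label{defF}
F_z(x)=\int e^{z_1d_1+\dots+z_Nd_N}K\big(x^{(N)},\dd x^{(N-1)}\big)\cdots K\big(x^{(2)},\dd x^{(1)}\big).
\end{equation}
For $\lambda\in\R^N$, the integrand of \eqref{defF} at $z=\lambda$, divided by $F_\lambda(x)$, is a probability measure on arrays with top row $x$. We denote it by $\sP^\lambda_x$ and its expectation by $\sE_x^\lambda$. If $\lambda$ is a longer sequence, only its first $N$ terms are used.

\begin{Definition}
Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a real sequence. A probability measure on infinite arrays is \emph{$\lambda$-Gibbs} if, for every $N$, the conditional law of the first $N$ rows given $x^{(N)},x^{(N+1)},\dots$ is $\sP^\lambda_{x^{(N)}}$. The extreme $\lambda$-Gibbs measures are called \emph{ergodic}.
\end{Definition}

Adding a constant to all $\lambda_k$ does not change this notion. By the general theory in \cite{Dy}, a Gibbs measure is ergodic if and only if it is trivial on the tail $\sigma$-algebra of the rows, and every Gibbs measure is a unique mixture of ergodic ones.

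For $\beta=1,2,4$ let $H_+$ be the space of infinite self-adjoint matrices over $\R,\mathbb C,\mathbb H$ whose corners $X_N$ are all positive-definite. The logarithms of the spectra of the corners form an array, and $e^{d_k}=p_k$. Conjugation-invariant probability measures on $H_+$ correspond bijectively to arrays with backward transitions $\Lambda$, see \cite[Section 1]{AN}. These are the $\lambda$-Gibbs measures for $\lambda_k=-\theta(k-1)$. For general $\lambda$ one asks instead that the law of $X_N$ be an invariant measure multiplied by $\prod_{k\le N}p_k^{\lambda_k+\theta(k-1)}$.

\subsection{The classification}

We write $\Phi(z)=\int e^{zu}\sigma(\dd u)$ for the transform of a probability measure $\sigma$ on $\R$. It is defined on $\ii\R$, and it takes values in $(0,\infty]$ on $\R$.

\begin{Definition}\label{def-polya}
We call $\Phi$ a \emph{$\theta$-P\'olya function}, and write $\Phi\in\cP$, if for every $N\ge1$ there is a probability measure $\mu_N$ on $W^N$ with
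\[
\int\frac{F_z(x)}{F_0(x)}\,\mu_N(\dd x)=\Phi(z_1)\cdots\Phi(z_N),\qquad z\in\ii\R^N.
\]
\end{Definition}

No moments or densities are assumed. Let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\gamma_2)$ with
\[
\alpha_1^\pm\ge\alpha_2^\pm\ge\dots\ge0,\qquad\sum_k(\alpha_k^+)^2+\sum_k(\alpha_k^-)^2<\infty,\qquad\gamma_1\in\R,\qquad\gamma_2\ge0.
\]
For $a,\alpha>0$ put
\[
g_a(z)=\frac{\Gamma(a-z)\,\Gamma(a+\theta)}{\Gamma(a)\,\Gamma(a+\theta-z)},\qquad m(\alpha)=g_{1/\alpha}'(0),\qquad G_\alpha(z)=e^{-m(\alpha)z}g_{1/\alpha}(z),
\]
and set $m(0)=0$, $G_0=1$. Thus $g_a$ is the transform of $-\log\mathsf b$, where $\mathsf b$ has the $\mathrm{Beta}(a,\theta)$ distribution. Define
\[
\Phi_\omega(z)=e^{\gamma_1z+\frac{\gamma_2}{2}z^2}\prod_{k=1}^\infty G_{\alpha_k^+}(z)\prod_{k=1}^\infty G_{\alpha_k^-}(-z).
\]
This is the transform of a probability measure $\sigma_\omega$. On the real line the transform is finite exactly on $I_\omega=(-1/\alpha_1^-,1/\alpha_1^+)$, see Section~\ref{sec-rankone}. Our main result is the following.

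\begin{Theorem}\label{thm-polya}
For every $\theta>0$ the map $\omega\mapsto\Phi_\omega$ is a bijection from $\Omega$ onto $\cP$.
\end{Theorem}

It leads to the classification of Gibbs measures. Let $\Omega_\lambda=\{\omega\in\Omega\colon\lambda_k\in I_\omega\text{ for all }k\}$.

\begin{Theorem}\label{thm-gibbs}
Let $\theta>0$ and let $\lambda$ be a real sequence, normalised by $\lambda_1=0$.
\begin{enumerate}
\item[(i)] For each $\omega\in\Omega_\lambda$ there is a unique $\lambda$-Gibbs measure $\sM^\lambda_\omega$ under which the increments are independent and
\[
\E\,e^{zd_k}=\frac{\Phi_\omega(\lambda_k+z)}{\Phi_\omega(\lambda_k)},\qquad z\in\ii\R.
\]
Every $\lambda$-Gibbs measure with independent increments is of this form.
\item[(ii)] Suppose that $|\lambda_k|$ does not tend to infinity. Then the ergodic $\lambda$-Gibbs measures are exactly the $\sM_\omega^\lambda$, $\omega\in\Omega_\lambda$. Every $\lambda$-Gibbs measure equals $\int\sM^\lambda_\omega\,\pi(\dd\omega)$ for a unique probability measure $\pi$ on $\Omega_\lambda$.
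\end{enumerate}
\end{Theorem}

\begin{Remark}
For $\theta=1$ the ratio $F_z/F_0$ is the Harish-Chandra--Itzykson--Zuber integral and $G_\alpha(z)=e^{-\alpha z}/(1-\alpha z)$. The case $\theta=1$, $\lambda=0$ is therefore the theorem of Pickrell and Olshanski--Vershik, which the proofs of Theorems~\ref{thm-polya} and~\ref{thm-gibbs} do not use. For $\theta=1$ and general $\lambda$ our Gibbs measures are those of Petrov and Tikhonov \cite{PT}. An additive deformation of their perturbed corners process to all $\beta$ is studied in \cite{PX}.
\end{Remark}

\subsection{Invariant measures with independent pivots}

Let $\beta\in\{1,2,4\}$. By \cite{AN,OV,Pi}, an ergodic invariant measure on nonnegative-definite matrices is the law of
\begin{equation}\label{ergodicmatrix}
X=\mathsf c\,I+\sum_{i\ge1}\ell_i\,\zeta_i\zeta_i^*,\qquad\mathsf c\ge0,\quad\ell_1\ge\ell_2\ge\dots\ge0,\quad\sum_i\ell_i<\infty,
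\end{equation}
where the $\zeta_i$ are independent infinite standard Gaussian vectors. The $\ell_i$ are the limits of the largest eigenvalues of $X_N/N$, and $\mathsf c+\sum_i\ell_i$ is the limit of its trace. Under any invariant measure on $H_+$ they become random variables.

\begin{Theorem}\label{thm-matrix}
The conjugation-invariant probability measures on $H_+$ with independent pivots are in bijection with the points $\omega\in\Omega$ with $\alpha^-=0$, through
\[
\E\,p_k^{\,z}=\frac{\Phi_\omega(z-\theta(k-1))}{\Phi_\omega(-\theta(k-1))}.
\]
Such a measure is ergodic only if it is concentrated on a scalar matrix. In its ergodic decomposition $\mathsf c$ is deterministic:
\[
\mathsf c=\begin{cases}\exp\big(\gamma_1-\sum_km(\alpha_k^+)\big),&\text{if }\gamma_2=0\text{ and }\sum_k\alpha_k^+<\infty,\\0,&\text{otherwise.}\end{cases}
\]
\end{Theorem}

The complex inverse Wishart measure of \cite{A} has $\Phi(z)=2^z\Gamma(\nu+1-z)/\Gamma(\nu+1)$, that is, $\gamma_2=0$ and $\alpha_k^+=1/(\nu+k)$. The equality $\mathsf c=0$, proved there by estimating a correlation kernel, thus comes down to the divergence of the harmonic series.

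Theorem~\ref{thm-matrix} also shows that some hypothesis on $\lambda$ is needed in Theorem~\ref{thm-gibbs}(ii). We do not classify the ergodic measures for general sequences with $|\lambda_k|\to\infty$, nor do we describe the law of the $\ell_i$ for general $\omega$.

\subsection{Organisation of the paper}

Section~\ref{sec-transform} collects what we need about the transform. Section~\ref{sec-rankone} shows that each $\Phi_\omega$ lies in $\cP$, and factorises $K$ across a gap in the spectrum. Sections~\ref{sec-alpha}, \ref{sec-ratio} and~\ref{sec-gamma} carry out the three steps described above. Theorems~\ref{thm-polya} and~\ref{thm-gibbs} are proved in Section~\ref{sec-main}, and Theorem~\ref{thm-matrix} in Section~\ref{sec-matrix}.

\section{The spherical transform}\label{sec-transform}

Put $\sh t=2\sinh(|t|/2)$, $D(x)=\prod_{i<j}\sh(x_i-x_j)$ and $D(x;y)=\prod_{i,j}\sh(x_i-y_j)$. If $x\in W^{N+1}$ has distinct coordinates, the Dixon--Anderson formula \cite[Proposition 4.2.1]{Fo} reads, in logarithmic variables,
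\begin{equation}\label{Kdensity}
K(x,\dd y)=c_N\,D(x)^{1-2\theta}D(y)\,D(x;y)^{\theta-1}\mathbf 1_{y\prec x}\,\dd y,\qquad c_N=\frac{\Gamma((N+1)\theta)}{\Gamma(\theta)^{N+1}}.
\end{equation}
By \eqref{DApoly}, $K(x,\cdot)$ is weakly continuous on all of $W^{N+1}$. Hence $K$ commutes with translations and with the reflection $x\mapsto x^*$, which changes all signs and reverses the order. It follows that, for a scalar $c$,
\begin{equation}\label{symmetries}
F_z(x^*)=F_{-z}(x),\qquad F_z(x+c)=e^{c\tr z}F_z(x),\qquad F_{z+c}(x)=e^{c\tr x}F_z(x).
\end{equation}
Interlacing gives $x_N\le d_k\le x_1$ for an array with top row $x\in W^N$. If $\rho_i=\theta(N+1-2i)/2$, then $F_\rho=1$ and $\sP_x^\rho$ is the law of the chain with transitions $\Lambda$.

The integral \eqref{defF} is the hypergeometric function of the root system $A_{N-1}$ with multiplicity~$\theta$, multiplied by $e^{\tr z\tr x/N}$; see \cite[Section 6]{BG} and \cite[Section 1]{Su}. We use four known facts about it. Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$, and let $\mathsf e_i$ be the standard basis vectors.

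\begin{enumerate}
\item[(H1)] $F_z(x)$ is symmetric in $z$.
\item[(H2)] For a partition $\kappa$ with at most $N$ parts, $F_{\kappa+\rho}(x)=P_\kappa(e^x)/P_\kappa(1^N)$, where $P_\kappa$ is the Jack polynomial \cite{OO1}. Up to a factor independent of $N$, $P_\kappa(1^N)=\prod_i(\theta(N+1-i))_{\kappa_i}$ \cite[VI (10.20)]{Mac}.
\item[(H3)] The following difference equation holds, see \cite[Theorem 1]{vDE} and the references there:
\[
\Delta(z)\Big(\sum_{i=1}^Ne^{x_i}\Big)F_z(x)=\sum_{i=1}^N\Delta(z+\theta\mathsf e_i)F_{z+\mathsf e_i}(x).
\]
\item[(H4)] Let $\varpi(t)=\prod_{i<j}|\Gamma(\theta+\ii(t_i-t_j))/\Gamma(\ii(t_i-t_j))|^2$. As $h$ ranges over the Fourier transforms of symmetric functions in $C_c^\infty(\R^N)$, the function
\[
f_h(x)=\int_{\R^N}h(t)F_{\ii t}(x)\varpi(t)\,\dd t
\]
ranges over the restrictions to $W^N$ of all symmetric functions in $C_c^\infty(\R^N)$. These are the Paley--Wiener and inversion theorems of Opdam \cite[Sections 8 and 9]{Op}, combined with the ordinary Fourier transform in the variable $\tr x$.
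\end{enumerate}

For a finite measure $\mu$ on $W^N$ and $\lambda\in\R^N$, put $\mu\sP^\lambda=\int\sP^\lambda_x\,\mu(\dd x)$ and
\[
\cF^\lambda\mu(z)=\int\frac{F_{\lambda+z}(x)}{F_\lambda(x)}\,\mu(\dd x),\qquad z\in\ii\R^N.
\]
This is the characteristic function of $d=(d_1,\dots,d_N)$ under $\mu\sP^\lambda$. By (H1),
\begin{equation}\label{exch}
\text{the law of $d$ under $\mu\sP^\lambda$ is $e^{\sum_k\lambda_kd_k}$ times a symmetric measure.}
\end{equation}

\begin{Lemma}\label{lem-levy}
\emph{(i)} The measure $\mu$ is determined by $\cF^\lambda\mu$.

\emph{(ii)} If $\nu_n$ are probability measures and $\cF^0\nu_n$ converges pointwise to a function $\varphi$ continuous at $0$, then $\varphi=\cF^0\nu$ for a probability measure $\nu$.
\end{Lemma}

\begin{proof}
Since $|F_{\ii t}|\le F_0$, Fubini's theorem gives
\begin{equation}\label{parseval}
\int\frac{f_h}{F_0}\,\dd\mu=\int\cF^0\mu(\ii t)\,h(t)\varpi(t)\,\dd t.
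\end{equation}
With (H4), this proves (i) for $\lambda=0$. In general let $\bar\lambda$ be the constant vector with the same sum as $\lambda$. Convexity and symmetry in $\lambda$ give $F_{\bar\lambda}\le F_\lambda$, so $\mu'=(F_{\bar\lambda}/F_\lambda)\mu$ is finite. As $\sP_x^{\bar\lambda}=\sP^0_x$, we have $\mu'\sP^0=e^{\sum_k(\bar\lambda_k-\lambda_k)d_k}\mu\sP^\lambda$. Thus $\cF^\lambda\mu$ determines $\cF^0\mu'$, hence $\mu'$ and $\mu$.

For (ii), fix a nonzero $h\ge0$ as in (H4). Let $h_r$ be the multiple of $h(r\,\cdot)$ for which $h_r\varpi$ is a probability density. The function $\varpi/\Delta^2$ is positive, continuous and of polynomial growth, so $h_r\varpi\,\dd t\to\delta_0$ as $r\to\infty$. The function $f_{h_r}/F_0$ is bounded by $1$ and has compact support~$C_r$. By \eqref{parseval}, $\liminf_n\nu_n(C_r)\ge|\int\varphi(\ii t)h_r\varpi\,\dd t|$, and the right side tends to $1$ as $r\to\infty$. So $(\nu_n)$ is tight, and any limit point has transform $\varphi$.
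\end{proof}

By \eqref{symmetries} and Lemma~\ref{lem-levy}(ii), the class $\cP$ is closed under $\Phi(z)\mapsto\Phi(-z)$, under multiplication by $e^{cz}$ with $c\in\R$, and under pointwise limits on $\ii\R$ that are continuous at $0$.

By Lemma~\ref{lem-levy}(i) and Kolmogorov's theorem, probability measures $\nu_N$ on $W^N$ are the laws of the rows of a $\lambda$-Gibbs measure, necessarily unique, if and only if
\begin{equation}\label{consistent}
\cF^\lambda\nu_{N+1}(z,0)=\cF^\lambda\nu_N(z)\qquad\text{for all }N.
\end{equation}
In particular, let $\Phi\in\cP$ be finite at every $\lambda_k$, and let $\mu_N$ be as in Definition~\ref{def-polya}. The probability measures
\begin{equation}\label{tilt}
\mu_N^\lambda(\dd x)=\frac{F_\lambda(x)}{F_0(x)\prod_{k\le N}\Phi(\lambda_k)}\,\mu_N(\dd x)\qquad\text{satisfy}\qquad\cF^\lambda\mu_N^\lambda(z)=\prod_{k=1}^N\frac{\Phi(\lambda_k+z_k)}{\Phi(\lambda_k)}.
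\end{equation}
They therefore define a $\lambda$-Gibbs measure $\sM^\lambda_\Phi$ with independent increments. Note that $\mu_N^\lambda$ is symmetric in $\lambda_1,\dots,\lambda_N$.

\section{Rank one kernels}\label{sec-rankone}

\subsection{The functions $\Phi_\omega$ belong to $\cP$}

Let $\phi(u)=(1-e^{-\theta u})/(1-e^{-u})$. This function lies between $1$ and $\theta$, and $\phi(0+)=\theta$. Malmst\'en's formula for $\log\Gamma$ gives
\begin{equation}\label{LK}
\log G_\alpha(z)=\int_0^\infty(e^{zu}-1-zu)\,e^{-u/\alpha}\phi(u)\frac{\dd u}u,\qquad m(\alpha)=\int_0^\infty e^{-u/\alpha}\phi(u)\,\dd u.
\end{equation}
So $G_\alpha$ is the transform of a centred law with variance comparable to $\alpha^2$, and $m(\alpha)$ is comparable to $\alpha$. As $\alpha\to0$,
\begin{equation}\label{smallalpha}
m(\alpha)\sim\theta\alpha,\qquad\log G_\alpha(z)=\tfrac12\theta\alpha^2z^2+O(\alpha^3)\quad\text{locally uniformly in }z\in\mathbb C.
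\end{equation}
Hence $\sigma_\omega$ exists. It is infinitely divisible, with L\'evy density $\sum_ke^{-u/\alpha_k^\pm}\phi(u)/u$ at the point $\pm u$, $u>0$. This shows that its transform is finite exactly on $I_\omega$. Uniqueness in the L\'evy--Khintchine formula shows that $\omega\mapsto\Phi_\omega$ is injective.

For $\xi\in W^N$, let $\Lambda^\downarrow(\xi,\dd\eta)$ be defined by \eqref{DApoly} with the nodes $e^{\xi_1},\dots,e^{\xi_N},0$. It is a weakly continuous Markov kernel on $W^N$. Let $\Lambda^\uparrow$ be its conjugate by the reflection. This kernel is supported on $\eta_1\ge\xi_1\ge\eta_2\ge\dots\ge\eta_N\ge\xi_N$. Throughout we write $S=\tr\eta-\tr\xi$, so that
\begin{equation}\label{Sbound}
0\le\eta_i-\xi_i\le S.
\end{equation}
Put $B(\xi,\dd\eta)=e^{\theta(N+1)S/2}\Lambda^\uparrow(\xi,\dd\eta)$. If $\xi$ has distinct coordinates, the Dixon--Anderson formula gives, on the support,
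\begin{equation}\label{Bdensity}
B(\xi,\dd\eta)=c_N\,e^{(1-\theta)S/2}D(\xi)^{1-2\theta}D(\eta)\,D(\xi;\eta)^{\theta-1}\,\dd\eta.
\end{equation}
This is the Baxter operator of the model. The next statement is known in various forms, see \cite{Ahn,BG,KMS}. We include a proof.

\begin{Proposition}\label{prop-baxter}
If $a\in\R$ and $\operatorname{Re}z_i<a$ for all $i$, then
\[
\int B(\xi,\dd\eta)\,e^{-aS}F_z(\eta)=\frac{\Gamma((N+1)\theta)}{\Gamma(\theta)}\prod_{i=1}^N\frac{\Gamma(a-z_i)}{\Gamma(a+\theta-z_i)}\,F_z(\xi).
\]
\end{Proposition}

\begin{proof}
By \eqref{defF} and (H2), $\Lambda$ maps $P_\kappa(e^y)/P_\kappa(1^N)$ to $P_\kappa(e^x)/P_\kappa(1^{N+1})$. Letting $x_{N+1}\to-\infty$ we get
\begin{equation}\label{betamoments}
\int\Lambda^\downarrow(\xi,\dd\eta)F_{\kappa+\rho}(\eta)=\frac{P_\kappa(1^N)}{P_\kappa(1^{N+1})}F_{\kappa+\rho}(\xi)=F_{\kappa+\rho}(\xi)\prod_{i=1}^N\E\,\mathsf b_i^{\kappa_i},
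\end{equation}
where the $\mathsf b_i$ are independent $\mathrm{Beta}(\theta(N+1-i),\theta)$ variables. As $\kappa$ varies, the numbers $F_{\kappa+\rho}(\xi)=\sE^\rho_\xi e^{\sum\kappa_id_i}$ are all the joint moments of the bounded variables $e^{d_1+\dots+d_k}$, $k\le N$. So $d$ under $\Lambda^\downarrow(\xi,\cdot)\sP^\rho$ has the law of $(d_i+\log\mathsf b_i)_i$ under $\sP_\xi^\rho$, with $\mathsf b$ independent of $d$.

Consequently the two outer terms of \eqref{betamoments} agree for all complex $\kappa$ with $\operatorname{Re}\kappa_i>-\theta(N+1-i)$. Since $\theta(N+1-i)-\rho_i=\theta(N+1)/2$, reflection gives the claim for $a=\theta(N+1)/2$. The general case follows from the last identity in \eqref{symmetries}.
\end{proof}

For $\lambda\in\R^N$ and $a>\max_i\lambda_i$, a constant multiple of $e^{-aS}F_\lambda(\eta)F_\lambda(\xi)^{-1}B(\xi,\dd\eta)$ is therefore a Markov kernel. We denote it by $Q_a^\lambda$. It satisfies
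\begin{equation}\label{Qtransform}
\cF^\lambda(\mu Q_a^\lambda)(z)=\cF^\lambda\mu(z)\prod_{i=1}^Ng_{a-\lambda_i}(z_i).
\end{equation}
Taking all $z_i$ equal, we see that the law of $S$ under $Q^\lambda_a(\xi,\cdot)$ does not depend on $\xi$ and has a finite exponential moment.

\begin{Corollary}\label{cor-suff}
$\Phi_\omega\in\cP$ for every $\omega\in\Omega$.
\end{Corollary}

\begin{proof}
We have $1\in\cP$, with $\mu_N=\delta_0$. By \eqref{Qtransform}, $\cP$ is closed under multiplication by $G_\alpha(\pm z)$. By \eqref{smallalpha}, $\Phi_\omega$ is a limit of finite products of such factors and $e^{\gamma_1z}$.
\end{proof}

\subsection{Splitting across a gap}

If all coordinates of a vector $u$ exceed all those of $\xi$, put $\Pi(u;\xi)=\prod_{i,l}(1-e^{\xi_l-u_i})$.

\begin{Lemma}\label{lem-split}
Let $x=(u,\xi)$ with $u\in W^j$, $\xi\in W^N$ and $u_j>\xi_1$. Write $y\prec x$ as $(v,\eta)$ with $v\in W^{j-1}$ and $\eta\in W^N$. On the set $\{\eta_1<u_j\}$,
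\[
K(x,\dd y)=C_{j,N}\,\Pi\;e^{\frac{\theta N}2(\tr v-\tr u)+\frac\theta2(j\tr\xi-(j-1)\tr\eta)}\,K(u,\dd v)\,B(\xi,\dd\eta),
\]
where $C_{j,N}>0$ is a constant and
\[
\Pi=\Pi(u;\xi)^{1-2\theta}\,\Pi(v;\eta)\,\Pi(u;\eta)^{\theta-1}\,\Pi(v;\xi)^{\theta-1}.
\]
For $j=1$ the vector $v$ is empty and $K(u,\dd v)=1$.
\end{Lemma}

\begin{proof}
Suppose first that $x$ has distinct coordinates. On the given set the two sides have the same support. The factors of \eqref{Kdensity} that couple the two groups are
\[
D(u;\xi)^{1-2\theta}D(v;\eta)\,D(u;\eta)^{\theta-1}D(v;\xi)^{\theta-1}.
\]
Since $\sh t=e^{t/2}(1-e^{-t})$ for $t>0$, their product equals $\Pi$ times the exponential of
\[
\frac{\theta N}2(\tr v-\tr u)+\frac{\theta(j+1)-1}2\tr\xi-\frac{\theta j-1}2\tr\eta.
\]
Comparison with \eqref{Bdensity} gives the formula. For general $x$, integrate both sides against a continuous function with compact support in $\{\eta_1<u_j\}$ and use continuity in $x$.
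\end{proof}

\section{The $\alpha$ parameters}\label{sec-alpha}

\begin{Lemma}\label{lem-tails}
Every $\Phi\in\cP$ is finite in a real neighbourhood of $0$.
\end{Lemma}

\begin{proof}
Let $x\in W^2$ with $x_1>x_2$. Under $\sP^0_x$, both $d_1$ and $d_2=\tr x-d_1$ have the density
\[
Z(x)^{-1}\big[(1-e^{t-x_1})(1-e^{x_2-t})\big]^{\theta-1},\qquad x_2<t<x_1.
\]
Choose $M$ with $\sigma([-M,M])\ge1/2$. For $r\ge M$ consider the events
\[
A=\{d_1>2r+M+4,\ |d_2|\le M\},\qquad A'=\{d_1>r,\ d_2>r\}.
\]
If $\sP_x^0(A)>0$, then $x_2\le M$ and $\tr x/2>r+2$, so $x_1-x_2>4$. For such $x$ the formula for the density gives
\[
\sP^0_x(A)\le\sP^0_x(|d_2|\le M)\le\frac{C}{Z(x)},\qquad\sP_x^0(A')\ge\sP^0_x\big(|d_1-\tr x/2|\le1\big)\ge\frac{1}{CZ(x)},
\]
with $C$ depending only on $M$ and $\theta$. Hence $\sP_x^0(A)\le C^2\sP_x^0(A')$ for all $x\in W^2$.

Integrate this against $\mu_2$, which makes $d_1,d_2$ independent with law $\sigma$. The function $U(r)=2C^2\sigma((r-M-4,\infty))$ then satisfies $U(2r)\le U(r)^2$ for large $r$. As $U$ decreases to $0$, it decays exponentially. Reflection gives the other tail.
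\end{proof}

The next lemma says that a particle escaping to infinity leaves behind a rank one factor.

\begin{Lemma}\label{lem-escape}
Let $\lambda\in\R^N$, $a>\max_i\lambda_i$, and let $\mu$ be a probability measure on $W^N$. Let $h_n\colon\R\to(0,\infty)$ be such that $\log h_n(t)-at$ is $\epsilon_n$-Lipschitz, where $\epsilon_n\to0$. Suppose that for each $n$ there is a random pair $(\eta,x)\in W^N\times W^{N+1}$ such that
\begin{enumerate}
\item[(a)] $\eta$ has law $\mu$;
\item[(b)] the conditional law of $\eta$ given $x$ is proportional to $h_n(\tr x-\tr\eta)F_\lambda(\eta)K(x,\dd\eta)$;
\item[(c)] $\tr x-\tr\eta\to+\infty$ in probability as $n\to\infty$.
\end{enumerate}
Then $\cF^\lambda\mu(z)=\cF^\lambda\nu(z)\prod_ig_{a-\lambda_i}(z_i)$ for some probability measure $\nu$ on $W^N$.
\end{Lemma}

\begin{proof}
Write $x=(u,\xi)$ with $u\in\R$. By interlacing, $u\ge\tr x-\tr\eta$ and $\xi_1\le\eta_1$. So $u-\eta_1$ and $u-\xi_1$ tend to infinity in probability. In particular the event $E=\{\eta_1\le u-1\}$ has probability tending to $1$.

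By Lemma~\ref{lem-split} with $j=1$, the conditional law of $\eta$ given $x$ and $E$ is proportional to $H(\eta)\,Q_a^\lambda(\xi,\dd\eta)$, where
\[
H(\eta)=\mathbf 1_{\eta_1\le u-1}\,\Pi(u;\eta)^{\theta-1}\,e^{aS}\,\frac{h_n(u-S)}{h_n(u)}.
\]
We have $H\le Ce^{\epsilon_nS}$. By \eqref{Sbound}, $H\to1$ uniformly on each set $\{S\le M\}$ as $n$ and $u-\xi_1$ tend to infinity. Under $Q_a^\lambda(\xi,\cdot)$ the variable $S$ has a fixed law with an exponential moment. Therefore $\int|H-1|\,\dd Q^\lambda_a(\xi,\cdot)\to0$ in probability.

Let $\nu_n$ be the law of $\xi$ given $E$. We have shown that $\nu_nQ_a^\lambda\to\mu$ in total variation. By \eqref{Sbound} the sequence $(\nu_n)$ is tight. By \eqref{Qtransform} any limit point $\nu$ has the required property.
\end{proof}

\begin{Proposition}\label{prop-pole}
Let $\Phi\in\cP$, and suppose that $a=\sup\{s\in\R\colon\Phi(s)<\infty\}$ is finite. Then $\Phi/g_a\in\cP$.
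\end{Proposition}

\begin{proof}
By Lemma~\ref{lem-tails}, $a>0$. We do not know yet that $\Phi(a)=\infty$, so we use a slowly varying weight in the manner of Patterson \cite{Pa}. For $n>1/a$ and $r>0$, the function $t\mapsto\exp(at+\min(t,2r-t)/n)$ is $\sigma$-integrable. As $r\to\infty$ it increases to $e^{(a+1/n)t}$, which has infinite integral and is bounded on $(-\infty,n]$. Taking $r$ large and normalising, we obtain $h_n$ with
\[
\int h_n\,\dd\sigma=1,\qquad\int_{(-\infty,n]}h_n\,\dd\sigma\le\frac1n,
\]
and with $\log h_n(t)-at$ being $(1/n)$-Lipschitz.

Consider the pair $(x^{(N)},x^{(N+1)})$ under the probability measure $h_n(d_{N+1})\sM^0_\Phi$. Conditions (b) and (c) of Lemma~\ref{lem-escape} hold with $\lambda=0$. The weight does not change the law of $(d_1,\dots,d_N)$, nor the conditional law of the lower rows given $x^{(N)}$. So $x^{(N)}$ has law $\mu_N$ by Lemma~\ref{lem-levy}(i), which is condition (a). We conclude that $\prod_{i\le N}\Phi(z_i)/g_a(z_i)$ is the transform of a probability measure for every $N$.
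\end{proof}

We call a transform \emph{entire} if it is finite on all of $\R$.

\begin{Proposition}\label{prop-factor}
Every $\Phi\in\cP$ can be written as
\[
\Phi(z)=\Phi_\infty(z)\prod_kG_{\alpha_k^+}(z)\prod_kG_{\alpha^-_k}(-z),
\]
where $\alpha^\pm$ are square summable and $\Phi_\infty\in\cP$ is entire.
\end{Proposition}

\begin{proof}
Put $\Phi_0=\Phi$. Given $\Phi_n\in\cP$, let $-b_n<0<a_n$ be the endpoints of the interval on which it is finite, and let $r_n=\min(a_n,b_n)$. If $r_n=\infty$ we stop. Otherwise we obtain $\Phi_{n+1}$ by dividing $\Phi_n$ by $G_{1/r_n}(z)$ if $r_n=a_n$, and by $G_{1/r_n}(-z)$ if not. Proposition~\ref{prop-pole} and reflection give $\Phi_{n+1}\in\cP$.

Suppose that the procedure does not stop. The variance of $\sigma$ is finite, and the $n$th step lowers it by an amount comparable to $r_n^{-2}$. So $\sum_nr_n^{-2}<\infty$, and $\Phi_n$ converges locally uniformly on $\ii\R$ to some $\Phi_\infty\in\cP$. Each $\Phi_n$ is the product of $\Phi_\infty$ and the transform of a centred law. Jensen's inequality gives $\Phi_\infty(s)\le\Phi_n(s)<\infty$ for $|s|<r_n$, and $r_n\to\infty$.
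\end{proof}

\section{An estimate on the ratio $\Phi(z+1)/\Phi(z)$}\label{sec-ratio}

In this section $\Phi\in\cP$ is entire. The function $R(w)=\Phi(w+1)/\Phi(w)$ is meromorphic on $\mathbb C$, and it is analytic and positive on $\R$. We first compute the expected trace by the difference operator method of \cite{BC,BG}.

\begin{Lemma}\label{lem-trace}
For $\lambda\in\R^n$,
\[
\int\sum_{i=1}^ne^{x_i}\,\mu_n^\lambda(\dd x)=\frac1{2\pi\ii\theta}\oint\prod_{j=1}^n\Big(1+\frac\theta{w-\lambda_j}\Big)R(w)\,\dd w,
\]
where the contour encloses all the $\lambda_j$ and no pole of $R$.
\end{Lemma}

\begin{proof}
For distinct $\lambda_j$, integrate (H3) against $\mu_n/F_0$. The left side of the lemma becomes $\sum_iR(\lambda_i)\prod_{j\ne i}(1+\theta/(\lambda_i-\lambda_j))$, which is the sum of the residues on the right. The function $\lambda\mapsto\int\sum_ie^{x_i}F_\lambda F_0^{-1}\,\dd\mu_n$ is convex and finite on a dense set. It is therefore finite and continuous everywhere, and the formula extends to all $\lambda$.
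\end{proof}

\begin{Proposition}\label{prop-bound}
The function $R$ is entire. For all $q\in\R$ and all $w$ with $\operatorname{Re}w\le q-1$,
\[
|R(w)|\le4(1+1/\theta)^2\,|q-w|^4\,R(q).
\]
\end{Proposition}

\begin{proof}
Fix $c\in\R$, and let $A_n>0$ be the quantity in Lemma~\ref{lem-trace} for $\lambda=(c,\dots,c)$. Summing a geometric series under the integral, we find for small $t$ that
\begin{equation}\label{generating}
\sum_{n\ge1}A_nt^n=\frac t{(1-t)^2}\,R\Big(c+\frac{\theta t}{1-t}\Big).
\end{equation}
The right side is analytic at every point of $[0,1)$ and the coefficients are positive. By Pringsheim's theorem the series converges for $|t|<1$. (The same change of variable, from a half-plane to a disc, appears in Li's positivity criterion \cite{Li}.) Thus $R$ has no poles in $\operatorname{Re}w>c-\theta/2$. Since $c$ is arbitrary, $R$ is entire.

The map $t\mapsto c+\theta t/(1-t)$ sends $\{|t|=r\}$ to a circle with real centre, rightmost point $q=c+\theta r/(1-r)$ and diameter $\delta=2\theta r/(1-r^2)$. Every circle with real centre arises in this way. For $w$ on this circle, positivity of the coefficients in \eqref{generating} gives
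\[
|R(w)|\le\frac{4}{(1-r)^2}R(q)\le4(1+\delta/\theta)^2R(q).
\]
If $\operatorname{Re}w\le q-1$, the circle with real centre through $w$ and $q$ has diameter $|q-w|^2/(q-\operatorname{Re}w)\le|q-w|^2$. The bound follows.
\end{proof}

\begin{Proposition}\label{prop-periodic}
We have $\Phi(z)=e^{\gamma_1z+\gamma z^2/2}\,\Theta(z)$, where $\gamma_1\in\R$, $\gamma\ge0$, and $\Theta$ is entire, $1$-periodic and positive on $\R$.
\end{Proposition}

\begin{proof}
The ratio associated with $\Phi(-z)$ is $1/R(-1-w)$. By Proposition~\ref{prop-bound} it is entire too. So $R=e^f$, with $f$ entire and real on $\R$. Taking $q=2$ for both ratios, we get
\begin{equation}\label{twobounds}
\operatorname{Re}f(w)\le C+4\log|2-w|,\qquad-\operatorname{Re}f(-1-w)\le C+4\log|2-w|\qquad(\operatorname{Re}w\le1).
\end{equation}
By the Herglotz representation, a holomorphic function with nonnegative real part on $\{\operatorname{Re}w<1\}$ is $O(1+|w|^2)$ on $\{\operatorname{Re}w\le0\}$. Apply this to $C+4\log(2-w)-f(w)$ and to $C+4\log(2-w)+f(-1-w)$. It follows that $f(w)=O(1+|w|^2)$ in the whole plane. So $f$ is a real polynomial of degree at most two.

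By \eqref{twobounds}, $|\operatorname{Re}f|$ grows at most logarithmically on the imaginary axis, so the quadratic term vanishes. Write $f(w)=\gamma w+\gamma/2+\gamma_1$. Then $\Phi(z)e^{-\gamma_1z-\gamma z^2/2}$ is $1$-periodic. Finally $\gamma\ge0$, because $\log\Phi$ is convex on $\R$.
\end{proof}

\section{The parameter $\gamma_2$}\label{sec-gamma}

It remains to show that $\Theta=1$. We need a bound on the top particle in terms of the increments. Write $\|d\|=\max_i|d_i|$.

\begin{Lemma}\label{lem-top}
There is a constant $C=C(N,\theta)$ such that, for all $\eta\in W^N$,
\[
e^{\eta_1}\le C\,\sE^0_\eta\Big[e^{d_1}(1+\|d\|)^{N^2}\Big].
\]
\end{Lemma}

\begin{proof}
Apply the differential operator $\Delta(\partial_z)$ to (H3) at $z=0$, and divide by $F_0(\eta)$. The left side becomes $\big(\prod_{j\le N}j!\big)\sum_ie^{\eta_i}$. The right side becomes $\sum_i\sE_\eta^0[e^{d_i}q_i(d)]$, where the $q_i$ are polynomials of degree at most $N(N-1)/2$ that do not depend on $\eta$. The increments are exchangeable under $\sP^0_\eta$, and the bound follows.
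\end{proof}

\begin{Proposition}\label{prop-gauss}
Let $\Phi(z)=e^{\gamma z^2/2}\Theta(z)$ belong to $\cP$, where $\gamma>0$ and $\Theta$ is entire and $1$-periodic. Then $e^{-\gamma z^2/200}\,\Phi(z)\in\cP$.
\end{Proposition}

\begin{proof}
Fix $N$. Let $L\to\infty$, and put
\[
k=\Big\lfloor\frac{\gamma L^2}{100\,\theta}\Big\rfloor,\qquad\lambda=(\underbrace{0,\dots,0}_{N},\underbrace{L,\dots,L}_{k}).
\]
Constants below do not depend on $L$. We work with the array of $N+k$ rows with law $\mu^\lambda_{N+k}\sP^\lambda$. Write its top row as $(u,\xi)$ with $u\in W^k$ and $\xi\in W^N$. Its $N$th row $\eta=x^{(N)}$ has law $\mu_N$.

\medskip\noindent\emph{Step 1: the top row has a wide gap.}
Apply Lemma~\ref{lem-trace} to $\Phi(-z)$. For any $\lambda'\in\R^n$ it gives
\begin{equation}\label{invtrace}
\int\sum_ie^{-x_i}\,\mu_n^{\lambda'}(\dd x)=-\frac1{2\pi\ii\theta}\oint\prod_{j=1}^n\Big(1-\frac\theta{w-\lambda'_j}\Big)e^{-\gamma w+\gamma/2}\,\dd w,
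\end{equation}
for any contour around the $\lambda'_j$. Take $\lambda'=(L,\dots,L)\in\R^k$ and the circle $|w-L|=L/10$. Then \eqref{invtrace} is at most
\[
CL\exp\Big(\frac{10k\theta}L-\frac{9\gamma L}{10}\Big)\le CLe^{-4\gamma L/5}.
\]
So under $\mu_k^{\lambda'}$ the smallest coordinate is at least $3\gamma L/4$ with probability tending to $1$. The law $\mu_{N+k}^\lambda$ does not change if the $k$ parameters equal to $L$ are placed first. In that ordering the $k$th row has law $\mu_k^{\lambda'}$, and $u_k\ge x_k^{(k)}$ by interlacing. Hence $u_k\ge3\gamma L/4$ with probability tending to $1$.

Next take $\lambda'=\lambda$ and the circle $|w|=2L$ in \eqref{invtrace}. This gives $\E e^{-\xi_N}\le e^{CL}$, so $\xi_N\ge-L^2$ with probability tending to $1$. Finally $\xi_1\le\eta_1$, and the law of $\eta$ is fixed. Call the top row \emph{good} if
\[
u_k\ge3\gamma L/4,\qquad-L^2\le\xi_N\le\xi_1\le\gamma L/4.
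\]
The event $E$ that the top row is good and $\eta_1\le\gamma L/2$ has probability tending to $1$.

\medskip\noindent\emph{Step 2: the two clusters decouple.}
For $0\le j\le k$ write $x^{(N+j)}=(u^{(j)},\xi^{(j)})$ with $u^{(j)}\in W^j$. Thus $\xi^{(k)}=\xi$ and $\xi^{(0)}=\eta$. Given the top row, the law of these rows is proportional to
\begin{equation}\label{joint}
e^{-L\tr\eta}F_0(\eta)\prod_{j=1}^kK\big(x^{(N+j)},\dd x^{(N+j-1)}\big).
\end{equation}
For a good top row we compare \eqref{joint} with
\begin{equation}\label{decoupled}
\prod_{j=1}^kK\big(u^{(j)},\dd u^{(j-1)}\big)\cdot e^{-L\tr\eta}F_0(\eta)\prod_{j=1}^kB\big(\xi^{(j)},\dd\xi^{(j-1)}\big).
\end{equation}
Under either measure, interlacing forces all coordinates of the $u^{(j)}$ to be at least $u_k$, and all coordinates of the $\xi^{(j)}$ to be at most $\eta_1$. On $\{\eta_1\le\gamma L/2\}$ the two groups are thus at distance at least $\gamma L/4$, and Lemma~\ref{lem-split} applies to every factor of \eqref{joint}.

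The exponentials in that lemma telescope in $j$ to a function of the top row. The factors $\Pi$ consist of $O(k^2)=O(L^4)$ terms in all, each equal to $1+O(e^{-\gamma L/4})$. So on $\{\eta_1\le\gamma L/2\}$ the measures \eqref{joint} and \eqref{decoupled} agree up to a constant and a factor $1+o(1)$, uniformly over good top rows.

Let $Q$ be the $k$th power of the Markov kernel $Q_L^0$. The marginal of $\eta$ in \eqref{decoupled} is proportional to $Q(\xi,\cdot)$. Hence the law of $\eta$, given the top row and $E$, is within $o(1)$ in total variation of $Q(\xi,\cdot)$ conditioned on $\{\eta_1\le\gamma L/2\}$.

\medskip\noindent\emph{Step 3: the conditioning can be dropped.}
By \eqref{Qtransform}, the increments under $Q(\xi,\cdot)\sP^0$ are distributed as $(d_i'+S_i)_{i\le N}$. Here $d'$ consists of the increments under $\sP_\xi^0$, so $-L^2\le d_i'\le\gamma L/4$. The $S_i$ are independent of each other and of $d'$, with transform $g_L^k$. By \eqref{smallalpha},
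\begin{equation}\label{clt}
k\,m(1/L)\sim\frac{\gamma L}{100},\qquad G_{1/L}(z)^k\to e^{\gamma z^2/200}\quad(z\in\mathbb C).
\end{equation}
In particular, each exponential moment of $S_i-k\,m(1/L)$ stays bounded. Lemma~\ref{lem-top} now gives
\[
\int e^{\eta_1}Q(\xi,\dd\eta)\le CL^{2N^2}e^{\gamma L/4+\gamma L/50}.
\]
By Markov's inequality $Q(\xi,\{\eta_1>\gamma L/2\})\to0$, uniformly over good top rows.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\nu_L$ be the law of $\xi$ given $E$. Steps 1--3 show that $\nu_LQ\to\mu_N$ in total variation. Let $\nu_L'$ be the translate of $\nu_L$ by $k\,m(1/L)$. By \eqref{symmetries}, \eqref{Qtransform} and \eqref{clt},
\[
\cF^0\nu_L'(z)=\frac{\cF^0(\nu_LQ)(z)}{\prod_iG_{1/L}(z_i)^k}\longrightarrow\prod_{i=1}^Ne^{-\gamma z_i^2/200}\,\Phi(z_i),\qquad z\in\ii\R^N.
\]
By Lemma~\ref{lem-levy}(ii) the limit is the transform of a probability measure. This holds for every $N$.
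\end{proof}

\begin{Corollary}\label{cor-entire}
Every entire $\Phi\in\cP$ has the form $e^{\gamma_1z+\gamma_2z^2/2}$ with $\gamma_1\in\R$ and $\gamma_2\ge0$.
\end{Corollary}

\begin{proof}
Write $\Phi$ as in Proposition~\ref{prop-periodic}, and translate so that $\gamma_1=0$. Recall that if the transform of a probability measure extends from $\ii\R$ to an entire function, then it is finite on $\R$ and equals that extension there. We may therefore iterate Proposition~\ref{prop-gauss}. It shows that $e^{(0.99)^n\gamma z^2/2}\,\Theta(z)$ belongs to $\cP$ for every $n$, and this is trivially true if $\gamma=0$. All these functions are log-convex on $\R$, so $\log\Theta$ is convex. A convex periodic function is constant, and $\Theta(0)=1$.
\end{proof}

\section{Proofs of the classification theorems}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-polya}]
The map takes values in $\cP$ by Corollary~\ref{cor-suff}. It is injective by the discussion after \eqref{smallalpha}. It is surjective by Proposition~\ref{prop-factor} and Corollary~\ref{cor-entire}.
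\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gibbs}]
(i) Existence and uniqueness follow from \eqref{tilt} and Lemma~\ref{lem-levy}(i). Conversely, let a $\lambda$-Gibbs measure have row laws $\nu_N$ and independent increments with laws $\sigma_k$. Let $\Phi$ be the transform of $\sigma_1$. By \eqref{exch} the measures $e^{-\lambda_ku}\sigma_k(\dd u)$ are proportional to each other. So $\Phi(\lambda_k)<\infty$ and $\sigma_k=e^{\lambda_ku}\sigma_1/\Phi(\lambda_k)$. Put $\mu_N=\prod_{k\le N}\Phi(\lambda_k)\,(F_0/F_\lambda)\,\nu_N$. Then
\[
\mu_N\sP^0=\prod_{k\le N}\Phi(\lambda_k)e^{-\lambda_kd_k}\cdot\nu_N\sP^\lambda,
\]
and under this measure $d$ has law $\sigma_1^{\otimes N}$. Hence $\Phi\in\cP$, and Theorem~\ref{thm-polya} applies.

(ii) Choose an infinite set $\mathcal N$ of indices along which $\lambda_n\to c\in\R$. Passing to a subset and reflecting if necessary, we may assume that $\lambda_n\ge0$ on $\mathcal N$. By \eqref{exch}, under any $\lambda$-Gibbs measure,
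\begin{equation}\label{domination}
\lambda_j\le\lambda_n\quad\Longrightarrow\quad d_j\text{ is stochastically smaller than }d_n.
\end{equation}
Indeed, exchanging the two coordinates shows that the event $\{d_j>t\ge d_n\}$ is at most as likely as $\{d_n>t\ge d_j\}$. Let $\sM$ be ergodic. We show that its increments are independent.

\medskip\noindent\emph{Case 1: $d_n$ does not tend to $+\infty$ in probability along $\mathcal N$.}
We use an exchange argument in the spirit of \cite{AP}. By \eqref{domination} with $j=1$, no mass escapes to $-\infty$. So along a subsequence the measures $e^{-\lambda_nu}\sM(d_n\in\dd u)$ converge vaguely to a nonzero measure $\varsigma$.

Fix $j$, functions $\varphi,\chi\in C_c(\R)$, and a bounded function $Y\ge0$ of finitely many increments other than $d_j$. For large $n$, \eqref{exch} gives
\[
\E\big[Y\varphi(d_j)e^{-\lambda_jd_j}\,\chi(d_n)e^{-\lambda_nd_n}\big]=\E\big[Y\chi(d_j)e^{-\lambda_jd_j}\,\varphi(d_n)e^{-\lambda_nd_n}\big].
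\]
The factors containing $d_n$ are uniformly bounded for $n\in\mathcal N$, and they depend only on rows $n-1$ and $n$. Tail triviality and the backward martingale theorem yield in the limit
\[
\E\big[Y\varphi(d_j)e^{-\lambda_jd_j}\big]\,\varsigma(\chi)=\E\big[Y\chi(d_j)e^{-\lambda_jd_j}\big]\,\varsigma(\varphi).
\]
Thus the measure $\E[Y;d_j\in\dd u]$ is a multiple of $e^{\lambda_ju}\varsigma(\dd u)$ for every $Y$. This says that $d_j$ is independent of the other increments.

\medskip\noindent\emph{Case 2: $d_n\to+\infty$ in probability along $\mathcal N$.}
By \eqref{domination}, for each $j$ we have $\lambda_n>\lambda_j$ for all large $n\in\mathcal N$. So $c$ is the supremum of the sequence and is not attained. By \eqref{consistent} and \eqref{Qtransform}, applying $Q_c^\lambda$ to each row law defines an affine injection $T$ of the set of $\lambda$-Gibbs measures into itself. In law, $T$ adds independent variables to the increments.

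Fix $N$, and let $n\in\mathcal N$ exceed $N+1$. Sample row $n$ under $\sM$. Then sample the lower rows with the parameters $\lambda_{N+1}$ and $\lambda_n$ exchanged. By (H1), this exchanges $d_{N+1}$ and $d_n$ in law. By Lemma~\ref{lem-levy}(i), it preserves the law of row $N$. So rows $N$ and $N+1$ satisfy the hypotheses of Lemma~\ref{lem-escape}, with $h_n(t)=e^{\lambda_nt}$ and $a=c$. The measures supplied by that lemma, for $N=1,2,\dots$, satisfy \eqref{consistent}. Hence $\sM=T\sM'$ for a $\lambda$-Gibbs measure $\sM'$. It is ergodic because $T$ is affine and injective.

If $\sM'$ again falls under Case 2, we repeat. After $r$ repetitions, the characteristic function of $d_1$ under $\sM$ is bounded by $|g_c(\ii t)|^r$. Since $|g_c(\ii t)|<1$ for $t\ne0$, the procedure must stop. So $\sM=T^r\sM''$ with $\sM''$ as in Case 1, and $\sM$ has independent increments.

\medskip
By (i), every ergodic measure is some $\sM^\lambda_\omega$. These measures are distinct, since $d_1$ has law $\sigma_\omega$. It remains to see that each of them is ergodic. Decompose $\sM_\omega^\lambda=\int\sM^\lambda_{\omega'}\,\pi(\dd\omega')$ into ergodic measures. Multiplying the law of $(d_1,d_2)$ by $\Phi_\omega(\lambda_2)e^{-\lambda_2d_2}$ gives
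\[
\sigma_\omega\otimes\sigma_\omega=\int\sigma_{\omega'}\otimes\sigma_{\omega'}\,\pi'(\dd\omega'),\qquad\pi'(\dd\omega')=\frac{\Phi_\omega(\lambda_2)}{\Phi_{\omega'}(\lambda_2)}\,\pi(\dd\omega').
\]
So $\pi'$ is a probability measure, under which $\sigma_{\omega'}(A)$ has mean $\sigma_\omega(A)$ and variance $0$ for every Borel set $A$. Hence $\pi=\delta_\omega$. The last assertion of (ii) is the general decomposition theorem recalled in Section~\ref{sec-setting}.
\end{proof}

\section{The invariant measures and the parameter $\mathsf c$}\label{sec-matrix}

\begin{proof}[Proof of Theorem~\ref{thm-matrix}]
For $\lambda_k=-\theta(k-1)$ we have $\Omega_\lambda=\{\omega\colon\alpha^-=0\}$. So the first statement is Theorem~\ref{thm-gibbs}(i).

For the matrix \eqref{ergodicmatrix}, the entry $X_{11}=p_1$ has a finite exponential moment. Under $\sM^\lambda_\omega$, if $\alpha_1^+>0$ then $p_1$ has an infinite moment of finite order. If $\alpha^+=0$ and $\gamma_2>0$, then $p_1$ is log-normal. So the measure can be ergodic only if $\alpha^+=0$ and $\gamma_2=0$. In that case $X=e^{\gamma_1}I$.

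We next claim that $p_N\to\mathsf c$ in probability whenever the matrix \eqref{ergodicmatrix} lies in $H_+$. This matrix is the Gram matrix of vectors $V_n=\mathsf h_n\oplus\sqrt{\mathsf c}\,\mathsf e_n$, where the $\mathsf h_n$ are i.i.d.\ in a separable Hilbert space and the $\mathsf e_n$ are orthonormal. The pivot $p_N$ is the squared distance from $V_N$ to the span of $V_1,\dots,V_{N-1}$. By exchangeability, it has the law of the squared distance from $V_1$ to the span of $V_2,\dots,V_N$. The latter decreases in $N$ and is at least $\mathsf c$.

Almost surely, for every $\epsilon>0$, infinitely many $\mathsf h_n$ lie within $\epsilon$ of $\mathsf h_1$. The average of $r$ of the corresponding $V_n$, $n\ge2$, is at squared distance at most $\epsilon^2+\mathsf c+\mathsf c/r$ from $V_1$. This proves the claim. By ergodic decomposition, $p_N\to\mathsf c$ in probability under every invariant measure on $H_+$.

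It remains to compute this limit under $\sM_\omega^\lambda$. By \eqref{LK}, $d_N=\log p_N$ satisfies
\begin{align*}
\E\,d_N&=\gamma_1+\gamma_2\lambda_N-\sum_k\int_0^\infty(1-e^{\lambda_Nu})\,e^{-u/\alpha_k^+}\phi(u)\,\dd u,\\
\operatorname{Var}d_N&=\gamma_2+\sum_k\int_0^\infty u\,e^{\lambda_Nu}\,e^{-u/\alpha_k^+}\phi(u)\,\dd u.
\end{align*}
The variance decreases to $\gamma_2$. If $\gamma_2=0$ and $\sum_k\alpha_k^+<\infty$, the mean tends to $\gamma_1-\sum_km(\alpha_k^+)$, and $d_N$ converges to this number in probability. In all other cases the mean tends to $-\infty$, so $p_N\to0$ in probability.
\end{proof}

\end{document}
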